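\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frakm}{\mathfrak{m}}

\begin{document}
\title[Jordan blocks of the quantum connection]{Jordan blocks of the quantum connection,\\ from a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomerleano and Seidel proved that, for a closed monotone symplectic manifold, the Jordan type of the formal monodromy of the quantum connection at $\infty$ is bounded by that of quantum multiplication with $c_1$. We give a shorter proof. It reduces modulo a single prime, and uses neither a splitting of the reduced connection nor Katz's monodromy theorem. The same computation recovers Chen's exponential type theorem. It also bounds the size of all the Jordan blocks involved in terms of the dimension of the manifold.
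\end{abstract}

\maketitle

\section{Introduction}
This note is about the singularity of the quantum connection at $q = \infty$. Section \ref{subsec:setup} recalls the theorems of Chen and of Pomerleano--Seidel which describe that singularity. Section \ref{subsec:new} outlines a short proof of both, compares it with the existing ones, and states a further consequence.

\subsection{The setup}\label{subsec:setup}
Fix a closed symplectic manifold $M^{2n}$ with $[\omega_M] = c_1(M)$. Write $c = c_1(M)$ and $r = \dim H^*(M;\bC)$. In the small quantum product $\ast_q$, spheres of Chern number $d$ are weighted by $q^d$, where $|q| = 2$. Let $C(q)$ be the matrix of $c \ast_q \cdot$ in a homogeneous basis of $H^*(M;\bZ)/\mathit{torsion}$. We will compare the integer matrix $K = C(1)$ with the quantum connection
\begin{equation}
\nabla = \partial_q + q^{-1}C(q).
\end{equation}

\begin{theorem} \label{th:chen} \cite{chen24} (Proved in Section \ref{subsec:conclusion})
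(i) There are constant matrices $A_\lambda$, indexed by the eigenvalues $\lambda$ of $K$, such that over $\bC((q^{-1}))$,
\begin{equation} \label{eq:exponential}
\nabla \cong \bigoplus_\lambda\, (\partial_q + \lambda + q^{-1}A_\lambda).
\end{equation}
The size of $A_\lambda$ is the algebraic multiplicity of $\lambda$.

(ii) All eigenvalues of $A_\lambda$ are rational.
\end{theorem}

The conjugacy class of $\exp(2\pi i A_\lambda)$ depends only on $\nabla$. Our main subject is the following constraint on it.

\begin{theorem} \label{th:main} \cite[Theorem 1.4]{ps26} (Proved in Section \ref{subsec:conclusion})
Restrict $K-\lambda$ to the generalized $\lambda$-eigenspace of $K$. The closure of the conjugacy class of this restriction contains the nilpotent part $N_\lambda$ of $A_\lambda$.
\end{theorem}

By the standard description of closures of nilpotent conjugacy classes \cite[Section 6.2]{cm}, this is equivalent to
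\begin{equation} \label{eq:goal}
\dim\ker (K-\lambda)^k \leq \dim\ker N_\lambda^k \quad \text{for all } k \geq 1.
\end{equation}
Both theorems also hold for even and odd cohomology separately \cite[Remark 1.10]{ps26}, and the proof below includes that refinement. The results of \cite{ps26} on symplectic cohomology relative to a divisor are a separate topic, which is not treated here.

\subsection{The argument, and a new result}\label{subsec:new}
For any connection $\nabla$ in characteristic $p$, the $p$-curvature $\nabla^p$ is linear over functions, because $\partial_q^p = 0$. In terms of $T = q\nabla$, one has
\begin{equation} \label{eq:log}
q^p\nabla^p = T(T-1)\cdots(T-p+1) = T^p - T.
\end{equation}
Symplectic topology enters only through the next statement. It is contained in \cite{ps26}; we derive it directly from the properties of quantum Steenrod operations established by Seidel and Wilkins \cite{sw}.

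\begin{proposition} \label{th:conjugate} (Proved in Section \ref{subsec:conjugate})
Take cohomology with $\bF_p$-coefficients, for an odd prime $p$. Then the $p$-curvature of the quantum connection is conjugate to $K$ over $\bF_p(q)$.
\end{proposition}

This turns the left side of \eqref{eq:goal} into a lower bound for the dimension of the space of solutions of $(\nabla-\lambda)^{pk}w = 0$ in characteristic $p$. The idea is to send each solution to its leading coefficient at $q = \infty$, in a basis where \eqref{eq:exponential} holds up to $O(q^{-2})$. An elementary consideration of degrees (Lemma \ref{th:leading}) shows that this coefficient lies in the $\lambda$-summand, and is annihilated by $(A_\lambda^p - A_\lambda)^k$, hence by $N_\lambda^k$. That gives \eqref{eq:goal}. The error term is allowed to mix the summands, so the basis can be chosen to involve only finitely many complex numbers, and is easy to reduce mod $p$. The argument works equally well for the normal form of an arbitrary formal connection. Therefore, Theorem \ref{th:chen} does not have to be assumed.

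\begin{remark}
(i) The proof in \cite{ps26} splits $\nabla$ to all orders over a finitely generated ring, shows that the splitting is unique, and identifies its reductions with the images of the Steenrod operations of quantum idempotents (Lemma 4.2 there). It then determines the $p$-curvature of each summand (Lemma 2.6, Corollaries 2.7(ii) and 4.4), and applies Katz's monodromy theorem and a refinement of it (Propositions 3.4 and 3.8), using all residue fields of the ring. Here, Lemma \ref{th:leading} replaces those steps. Operations mod $p^2$ (Lemma 2.2 there) are not needed either. One prime suffices for Theorems \ref{th:chen}(i) and \ref{th:main}. The classical formal classification of connections is used to prove Theorem \ref{th:chen}; a reader who takes \eqref{eq:exponential} as given can do without it.

(ii) Section \ref{sec:steenrod} condenses the proofs of \cite[Proposition 1.7 and Corollary 2.7(i)]{ps26}, and its ideas are not new. Its first step is \cite[Proposition 3.3]{chen24}, credited there to Lee \cite{lee} and Seidel. Truncating a gauge transformation is borrowed from \cite[Lemma 3.5]{ps26}. The expression $A^p - A$, and its use to prove rationality of exponents, go back to Katz \cite[Section 13]{katz}, and detecting irregularity by the growth of iterates is classical \cite[Section 11]{katz}. Mochizuki \cite[Section 2.2.3]{mochizuki} reads off exponential factors from the eigenvalues of the $p$-curvature, after decomposing the connection in characteristic $p$.

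(iii) Since \cite{ps26}, Rezchikov \cite{rezchikov} has identified $p$-curvature with quantum Steenrod operations for all semipositive manifolds, and Chen \cite{chen26} has bounded the Jordan blocks of the categorical analogue of $\nabla$. Neither result is used here.
\end{remark}

Lemma \ref{th:leading} has one more consequence, which is not needed for the theorems above.

\begin{theorem} \label{th:dimension} (Proved in Section \ref{sec:dimension})
(i) The Jordan blocks of $K$ have size at most $n+1$.

(ii) The same is true for each $A_\lambda$, and blocks of $A_\lambda$ with a non-integer eigenvalue have size at most $n$.
\end{theorem}

Part (ii) was proved in \cite{ps23} for manifolds containing a smooth anticanonical divisor with Weinstein complement. Its general case, and the existence of a bound as in (i), are left open in \cite[after Proposition 1.3, and Remark 1.6(iii)]{ps26}.

{\em Structure of the paper.} Section \ref{sec:steenrod} supplies the symplectic input, and Section \ref{sec:local} the lemma on leading coefficients. Section \ref{sec:apply} combines them to prove Theorems \ref{th:chen} and \ref{th:main}. Section \ref{sec:dimension} is a supplement, containing the proof of Theorem \ref{th:dimension}.

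\section{Quantum Steenrod operations}\label{sec:steenrod}
We list the facts needed about these operations, and use them to write down a matrix which conjugates $K$ into the $p$-curvature. In this section, $p$ is an odd prime and $H = H^*(M;\bF_p)$.

\subsection{Basic properties}
Let $u$ be a second variable of degree $2$, and consider the operator $D = uq\partial_q + C(q)$ on $H[q,u]$. Each homogeneous $b \in H$ determines an $\bF_p[q,u]$-linear endomorphism $Q\Sigma_b$ of $H[q,u]$, of degree $p|b|$. These are the operations of \cite{sw}, which build on \cite{fukaya, wilkins}. As in \cite[Section 3]{chen24}, we have set the degree $1$ generator of $H^*(B\bZ/p;\bF_p)$ to zero, which is permissible because its square vanishes. The following is taken from \cite[Sections 1c--1d]{sw}; see also the list in \cite[Section 3]{chen24}.

\begin{properties} \label{th:properties}
(i) $Q\Sigma_b$ is additive in $b$. If one extends it by $Q\Sigma_{q^jb} = q^{pj}Q\Sigma_b$, then $Q\Sigma_b \, Q\Sigma_c = Q\Sigma_{c \ast_q b}$.

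(ii) $Q\Sigma_b$ commutes with $D$.

(iii) Modulo $u$, we have $Q\Sigma_c = C(q)^p$.

(iv) Modulo $q$, the map $Q\Sigma_b$ is cup product with the total Steenrod power $\mathit{St}(b)$. That class is a nonzero multiple of $u^{(p-1)|b|/2}b$, plus terms involving cohomology of degree $>|b|$. Moreover, $\mathit{St}(c) = c^p - u^{p-1}c$.
\end{properties}

\subsection{The conjugating matrix}\label{subsec:conjugate}
Let $\delta$ be the diagonal integer matrix which has entries $\lfloor d/2 \rfloor$ in cohomological degree $d$. Since the quantum product is graded,
\begin{equation} \label{eq:grading}
C(q) = q \cdot q^{-\delta} K q^{\delta}.
\end{equation}
Let $S = S(q)$ be the polynomial matrix of the map $b \mapsto Q\Sigma_b(1)|_{u=1}$. By Property \ref{th:properties}(iv), $S(0)$ is triangular with nonzero diagonal entries. Hence $S$ is invertible over $\bF_p(q)$, and $S^{-1}$ has no pole at $q = 0$. We will show that
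\begin{equation} \label{eq:conjugate}
\nabla^p = S\, q^{-p\delta} K q^{p\delta} S^{-1}.
\end{equation}
Note that every matrix in this formula preserves the parity of cohomology classes.

\begin{proof}[Proof of Proposition \ref{th:conjugate}]
The operator $\Psi = D^p - u^{p-1}D$ is $\bF_p[q,u]$-linear, because $Dq = q(D+u)$. By Properties \ref{th:properties}(ii)--(iv), the difference $\Delta = \Psi - Q\Sigma_c$ commutes with $D$, vanishes modulo $u$, and vanishes modulo $q$. If $q^j\Delta_j$ is its lowest nonzero term in $q$, then $[D,\Delta] = 0$ gives
\begin{equation}
ju\,\Delta_j + [C(0),\Delta_j] = 0.
\end{equation}
Cup product with $c$ is nilpotent, hence so is $[C(0),\cdot\,]$, and it follows that $p$ divides $j$. Since $j > 0$, we find that $\Delta$ is divisible by $uq^p$, which has degree $2p+2$. But $\Delta(1)$ has degree $2p$, so $\Delta(1) = 0$. Properties \ref{th:properties}(i) and (ii) now give
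\begin{equation}
\Psi\, Q\Sigma_b(1) = Q\Sigma_b\, \Psi(1) = Q\Sigma_b\, Q\Sigma_c(1) = Q\Sigma_{c \ast_q b}(1).
\end{equation}
After setting $u = 1$ and using \eqref{eq:log}, this reads $q^p\nabla^p S = S\, C(q^p)$. Substituting \eqref{eq:grading} yields \eqref{eq:conjugate}.
\end{proof}

\section{$P$-curvature and leading coefficients}\label{sec:local}
This section contains the key step, Lemma \ref{th:leading}. It concerns a general connection in characteristic $p$.

Let $F$ be a field of characteristic $p$, and $m \geq 1$ an integer prime to $p$. We work over $F((q^{-1/m}))$, on which $\partial_q^p$ still vanishes. The degree of a vector is the largest exponent of $q$ occurring in it, and its leading coefficient is the corresponding element of $F^r$. We write $o(1)$ for any vector or matrix in which only negative exponents occur. Consider a connection $\nabla$ on $F((q^{-1/m}))^r$ such that
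\begin{equation} \label{eq:approximate}
T = q\nabla = q\partial_q + P + A + o(1).
\end{equation}
Here, $P$ is diagonal with entries in $q^{1/m}F[q^{1/m}]$, and $A$ is a constant matrix commuting with $P$. Let $E \subset F^r$ be the coordinate subspace on which $P$ vanishes. It is preserved by $A$.

\begin{lemma} \label{th:leading}
Fix $k \geq 1$, and let $W = \ker \nabla^{pk}$.

(i) Suppose that $w = w_0 + o(1)$ lies in $W$, where $w_0 \in F^r$. Then $w_0 \in E$, and $f(T)w = f(A)w_0 + o(1)$ for every $f \in F[z]$.

(ii) The dimension of $W$ over $F((q^{-1/m}))$ is at most $\dim_F \ker \big((A^p-A)^k|_E\big)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:log}, $W$ is the kernel of $(T^p-T)^k$, hence is preserved by $T$. Take any nonzero vector $x$ whose leading coefficient is not in $E$. Then
\begin{equation}
\deg(Px) > \deg(x) \geq \deg((T-P)x).
\end{equation}
So $Tx$ has the same leading term as $Px$. Its degree exceeds that of $x$, and its leading coefficient is again not in $E$, since the $E$-coordinates of $Px$ are zero. By induction, the degrees of $x, Tx, T^2x,\dots$ increase strictly, and therefore $(T^p-T)^kx \neq 0$. This shows that every nonzero element of $W$ has its leading coefficient in $E$.

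In particular, $w_0 \in E$. By \eqref{eq:approximate}, the $E$-coordinates of $Tw$ are $Aw_0 + o(1)$. Because $Tw \in W$, its other coordinates are zero or have strictly lower degree than those, hence are $o(1)$. Thus $Tw = Aw_0 + o(1)$, and iterating proves the claim.

(ii) Taking $f(z) = (z^p-z)^k$ shows that each $w_0$ in (i) lies in the kernel of $(A^p-A)^k|_E$. These $w_0$ form an $F$-vector space of dimension $\dim W$. Indeed, $W \cap F[[q^{-1/m}]]^r$ has rank $\dim W$, and is a direct summand of $F[[q^{-1/m}]]^r$ because the quotient is torsion-free.
\end{proof}

\section{Application to the quantum connection}\label{sec:apply}
We bring the quantum connection into the form \eqref{eq:approximate}, and then obtain both theorems from one chain of inequalities, \eqref{eq:chain}.

\subsection{Reduction mod $p$}\label{subsec:reduction}
The starting point is the Hukuhara--Turrittin--Levelt normal form; see \cite{levelt}, \cite{bv}, or \cite[Chapter 3]{vdps}.

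\begin{theorem} \label{th:htl}
Let $\Bbbk$ be an algebraically closed field of characteristic $0$, and $\nabla$ any connection on $\Bbbk((q^{-1}))^r$. There are $m \geq 1$ and $G \in \mathit{GL}_r(\Bbbk((q^{-1/m})))$ such that
\begin{equation} \label{eq:htl}
G^{-1} \circ q\nabla \circ G = q\partial_q + P + A,
\end{equation}
where $P$ is diagonal with entries in $q^{1/m}\Bbbk[q^{1/m}]$, and $A$ is a constant matrix in Jordan form which commutes with $P$. If only integer powers of $q$ occur in $P$, there is also such a normal form with $m = 1$.
\end{theorem}

Choose any normal form \eqref{eq:htl} of the quantum connection over $\bC$. For an eigenvalue $\lambda$ of $K$, let $E_\lambda \subset \bC^r$ be the coordinate subspace on which $P = \lambda q$; a priori, it could be zero. Put $A_\lambda = A|_{E_\lambda}$, with nilpotent part $N_\lambda$. A decomposition \eqref{eq:exponential}, with its matrices in Jordan form, is the special case where $m = 1$ and $\bC^r = \bigoplus_\lambda E_\lambda$.

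The matrix $G^{-1}(q\partial_q G) + G^{-1}C(q)G$ depends continuously on $G$ in the $q^{-1/m}$-adic topology. We may therefore truncate $G$ to a finite sum, still invertible, such that \eqref{eq:htl} holds up to $o(1)$. From now on, $G$ denotes the truncation. Let $R \subset \bC$ be a finitely generated ring containing:
\begin{itemize}
\item the coefficients of $G$, $P$, $A$, and the eigenvalues $\lambda$ of $K$;
\item the inverses of $2m$ and of the order of the torsion subgroup of $H^*(M;\bZ)$;
\item the inverses of the leading coefficients of $\det G$ and of all nonzero entries of the matrices $P - \lambda q$.
\end{itemize}
Pick a maximal ideal $\frakm \subset R$. Then $F = R/\frakm$ is a finite field, of odd characteristic $p$ prime to $m$. Denote reduction mod $\frakm$ by a bar. Since $H^*(M;\bZ)$ has no $p$-torsion, $\bar\nabla$ and $\bar K$ are the objects from Proposition \ref{th:conjugate}. Since $G$ is invertible over $R((q^{-1/m}))$, we have
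\begin{equation} \label{eq:reduced}
\bar G^{-1} \circ q(\bar\nabla - \bar\lambda) \circ \bar G = q\partial_q + (\bar P - \bar\lambda q) + \bar A + o(1).
\end{equation}
This is of the form \eqref{eq:approximate}, and its subspace $E$ involves the same coordinates as $E_\lambda$.

\subsection{Conclusion}\label{subsec:conclusion}
It remains to count solutions.

\begin{proof}[Proof of Theorems \ref{th:chen}(i) and \ref{th:main}]
For each eigenvalue $\lambda$ of $K$, and each $k \geq 1$,
\begin{equation} \label{eq:chain}
\begin{aligned}
\dim\ker (K-\lambda)^k
& \leq \dim\ker (\bar K - \bar\lambda^p)^k \\
& = \dim\ker (\bar\nabla - \bar\lambda)^{pk} \\
& \leq \dim\ker (\bar A_\lambda^p - \bar A_\lambda)^k \\
& \leq \dim\ker N_\lambda^k.
\end{aligned}
\end{equation}
For the first line, apply the ring homomorphism $R \rightarrow F$, $a \mapsto \bar a^p$, to the entries of $(K-\lambda)^k$. This cannot increase the rank, and it takes the integer matrix $K$ to $\bar K$. The second line is Proposition \ref{th:conjugate}, since $(\bar\nabla - \bar\lambda)^p = \bar\nabla^p - \bar\lambda^p$. The third is Lemma \ref{th:leading}(ii), applied to \eqref{eq:reduced}. For the last one, take a Jordan block $\alpha + N$ of $A_\lambda$, of size $s$. On that block,
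\begin{equation} \label{eq:block}
\bar A_\lambda^p - \bar A_\lambda = (\bar\alpha^p - \bar\alpha) + \bar N(\bar N^{p-1} - 1).
\end{equation}
The $k$-th power of \eqref{eq:block} has a kernel of dimension $\min(k,s) = \dim\ker N^k$ if $\bar\alpha \in \bF_p$, and is invertible otherwise.

Now set $k = r$ and sum \eqref{eq:chain} over $\lambda$. The left side becomes $r$, and the right side becomes $\sum_\lambda \dim E_\lambda \leq r$. Hence, for $k = r$, equality holds throughout. This means that $\bC^r = \bigoplus_\lambda E_\lambda$, and that $\dim E_\lambda$ is the algebraic multiplicity of $\lambda$. In particular $P$ is linear in $q$, so we could have started with $m = 1$. That proves Theorem \ref{th:chen}(i). For general $k$, \eqref{eq:chain} gives \eqref{eq:goal}, which is Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chen}(ii)]
The quantum connection is defined over $\bQ$, so we can choose the normal form over $\bar\bQ$, with $m = 1$. Then $R$ can be taken to be the ring of integers of a number field, with one integer inverted. We have just seen that the last line of \eqref{eq:chain} is an equality for $k = r$. Hence each eigenvalue $\alpha$ of $A_\lambda$ satisfies $\bar\alpha \in \bF_p$, for every $\frakm$. By Kronecker's theorem (a special case of Chebotarev's), an element of a number field which is congruent to a rational integer modulo almost every prime ideal is rational.
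\end{proof}

Because \eqref{eq:conjugate} respects parity, this entire section applies unchanged to the even or odd part of cohomology.

\section{Dimension bounds}\label{sec:dimension}
Lemma \ref{th:leading} bounds the degree of certain vectors at $q = \infty$, independently of $p$. Formula \eqref{eq:conjugate} bounds their order at $q = 0$. Comparing the two bounds forces those vectors to vanish.

\begin{proof}[Proof of Theorem \ref{th:dimension}]
Use the setup of Section \ref{subsec:reduction}, with $m = 1$. Choose an integer $e$ such that all exponents of $q$ in $G$ lie in $[-e,e]$. Fix $\lambda$, and put
\begin{equation}
g(z) = \prod_{\mu \neq \lambda} (z-\mu)^r, \qquad h(z) = \prod_{j=-e}^{e} (z-j)^{n+1},
\end{equation}
where $\mu$ runs over the other eigenvalues of $K$. Enlarge $R$ by inverting $(2e)!$, any nonzero entries of $(K-\lambda)^{n+1}g(K)$, and $h(\alpha)$ for each non-integer eigenvalue $\alpha$ of $A_\lambda$. Then pick $\frakm$, so that $p > 2e$. We claim that
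\begin{equation} \label{eq:claim}
(K-\lambda)^{n+1}g(K) \equiv 0, \qquad h(A_\lambda)(A_\lambda^p - A_\lambda)^n \equiv 0 \qquad \text{mod } \frakm.
\end{equation}
By the choice of $R$, the first congruence must then be an equality over $\bC$. This gives (i), and with Theorem \ref{th:main} also the first part of (ii). On a Jordan block $\alpha + N$ with $\alpha \in \bQ \setminus \bZ$, the matrix $h(A_\lambda)$ is invertible mod $\frakm$. The second congruence and \eqref{eq:block} then show that $N^n = 0$, which is the rest of (ii).

To prove \eqref{eq:claim}, we work over $F$ and omit the bars. Write $T = q(\nabla-\lambda)$. Take $v \in F^r$, with component $v_\lambda$ in $E_\lambda$, and set $x = g(\nabla)^p Gv \in F[q^{\pm 1}]^r$. By Proposition \ref{th:conjugate} and the Cayley--Hamilton theorem, $(\nabla-\lambda)^{pr}x = 0$. The matrix of the connection $G^{-1} \circ \nabla \circ G$ is $\bigoplus_\mu \mu\,\mathit{id}_{E_\mu} + o(1)$, with the sum over all eigenvalues. Therefore $G^{-1}x = g(\lambda)^p v_\lambda + o(1)$. Here $g(\lambda) \neq 0$, because the differences $\mu - \lambda$ were inverted in Section \ref{subsec:reduction}. By Lemma \ref{th:leading}(i),
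\begin{equation} \label{eq:infinity}
f(T)x = G\big( g(\lambda)^p f(A_\lambda)v_\lambda + o(1) \big) \quad \text{for all } f \in F[z].
\end{equation}
Thus $f(T)x$ has degree at most $e$, and must vanish if it lies in $q^{e+1}F[q]^r$.

On the other hand, the entries of $\delta$ lie between $0$ and $n$. By \eqref{eq:conjugate}, any polynomial in $\nabla^p$ with coefficients in $F$ has a pole of order at most $pn$ at $q = 0$. Hence
\begin{equation} \label{eq:zero}
(T^p-T)^k x = q^{pk}\big((\nabla-\lambda)^k g(\nabla)\big)^p Gv \;\in\; q^{p(k-n)-e}F[q]^r.
\end{equation}
For $k = n+1$ this vanishes, since $p - e > e$. As $v$ was arbitrary, the linear operator $((\nabla-\lambda)^{n+1}g(\nabla))^p$ is zero. By Proposition \ref{th:conjugate}, that operator is conjugate to the matrix obtained by raising each entry of $(K-\lambda)^{n+1}g(K)$ to the $p$-th power. This proves the first part of \eqref{eq:claim}.

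For $k = n$, the vector \eqref{eq:zero} lies in $q^{-e}F[q]^r$. On $q^jF[q]^r/q^{j+1}F[q]^r$, the operator $T-j$ acts by cup product with $c$, and $c^{n+1} = 0$. It follows that $h(T)(T^p-T)^nx$ lies in $q^{e+1}F[q]^r$, hence vanishes. Inserting $f(z) = h(z)(z^p-z)^n$ into \eqref{eq:infinity} gives the second part of \eqref{eq:claim}.
\end{proof}

\end{document}
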